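# A short proof of the Holant\* dichotomy on domain size three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Ihm proved a complexity dichotomy for Holant\* problems over arbitrary sets of complex-valued symmetric signatures on a three-element domain. We give a short proof of the full theorem. The only complexity classification it uses is the symmetric Boolean Holant\* dichotomy. The main step shows that, unless the problem is #P-hard, a signature that uses all three dimensions defines a commutative associative algebra. The tractable classes are then read off from the zero divisors of this algebra.

## 1. Introduction

**Previous results.** Cai, Lu and Xia classified Holant\* for symmetric Boolean signatures [CLX11], and then for one symmetric ternary signature on domain size three [CLX13]. Cai and Ihm treated sets of real symmetric signatures on that domain [CI25], and finally sets of complex ones [CI26]. The last result is Theorem 1 below, and we know of no other proof of it. On domain size four, Li [Li26] treats one real symmetric ternary signature.

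The proof in [CI26] starts from the theorem of [CLX13], which has a long proof of its own. It refines the tractable ternary signatures into nine types and analyses pairs of types using the spin representation. It then proves non-mixing results, adds binary signatures, treats arity four, and inducts on the arity.

**What is new.** We prove Theorem 1 without using any result of [CLX13], [CI25] or [CI26]. In particular, the single-signature dichotomy is reproved too. Three ideas replace the case analysis.

1. We replace the dot product by a nonsingular binary slice of a signature, and treat the old dot product as one more signature. A ternary signature then becomes a commutative product with a unit.
2. One Boolean test, applied to a family of gadgets, forces this product to be associative (Lemma 6). The same test shows that two-dimensional gadgets come from zero divisors, apart from those on one exceptional plane (Lemma 7).
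3. We then need to classify only binary gadgets. The binary slices of a signature form an irreducible family, so all arities follow at once.

Section 7 also shows that the implicit condition (T5) in the criterion can be decided in polynomial time. This answers a question in [CI26, §4.5.3].

**Credit.** The criterion, annihilators, compatible pairs and the algorithms of Section 6 are from [CI26] and its predecessors. Lemma 4 extends the bipartite Boolean lemma of [CI26, §5] to all arities, and our gadgets $F^w$ play the role of the "frames" used there. Restriction to a Boolean domain by a rank-two gadget goes back to [CLX13], and interpolation to Valiant. Lemma 3 is a multilinear version of the Hesse–Gordan–Noether theorem for ternary forms. Associativity is used to characterize orthogonally decomposable tensors in [BDHR17], and Sterling [St26] identifies generalized Fibonacci gates with Frobenius algebras. Here we derive the algebra from the absence of hardness.

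## 2. The theorem

### Notation

A *signature* of arity $n$ is an $n$-linear form on $V=\mathbb C^3$. Its *table* in a basis lists its values on tuples of basis vectors. A *grid* is a graph with a signature at each vertex, whose arguments are the incident edges. Its value is the sum, over all labellings of the edges by standard basis vectors, of the product of the vertex values. The problem $\mathrm{Holant}^*(\mathcal S)$ is to evaluate grids whose signatures are unary or lie in $\mathcal S$. A *gadget* is the signature of such a grid with dangling edges.

As usual, all numbers are algebraic, and $\mathbb C$ may be read as $\overline{\mathbb Q}$ throughout. Algorithms are for fixed finite sets, and an infinite set is hard if some finite subset is.

A *metric* is a nonsingular symmetric bilinear form $\langle\cdot,\cdot\rangle$. The default metric is the dot product $D$. The value of a grid is its tensor contraction with respect to the metric. Thus in a basis with Gram matrix $\Gamma$, one labels half-edges, and each edge contributes an entry of $\Gamma^{-1}$. This defines Holant\* for any metric.

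The metric identifies forms with tensors, and binary signatures with operators via $M(x,y)=\langle x,My\rangle$. We write $MG$ for the tensor $M^{\otimes n}G$. It is a gadget if $M$ and $G$ are.

Let $G$ be symmetric of arity $n\ge2$. Put
$$G_u=G(u,\cdot,\dots,\cdot),\qquad \operatorname{Ann}G=\{u:G_u=0\},\qquad \rho(G)=\operatorname{codim}\operatorname{Ann}G .$$
The *slices* of $G$ are the bilinear forms $G(u_1,\dots,u_{n-2},\cdot,\cdot)$. We call $G$ *degenerate* if $\rho(G)\le1$, and *flat* if $\rho(G)=2$. A flat $G$ lies in $U^{\otimes n}$, where $U=(\operatorname{Ann}G)^\perp$ is its *plane*. A *cubic* is a symmetric signature of arity 3.

A flat $G$ of arity $n\ge3$ *has axes* $a,b$ in either of two situations:

- *Distinct axes:* $G=\lambda a^{\otimes n}+\lambda' b^{\otimes n}$, with $a,b$ independent.
- *Double axis:* $a=b$ and $G=\operatorname{Sym}(a,\dots,a,c)$, with $a,c$ independent. Here $\operatorname{Sym}$ is the sum of the $n$ tensor products in which $c$ occurs once.

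Axes are taken up to scaling and order. We use three elementary facts.

- Axes are unique. They are the nonzero $x$ such that $x\otimes x$ lies in the span of the slices. Indeed, that span has basis $a\otimes a,\ b\otimes b$ in the first situation, and $a\otimes a,\ a\otimes c+c\otimes a$ in the second.
- Every flat cubic has axes. A binary cubic form that is not a cube is a sum of two cubes or has the form $a^2c$.
- If $M$ is injective on the plane $U$ of $G$, then $MG$ is flat with plane $MU$. It has axes if and only if $G$ does, and they are $Ma,Mb$.

Two flat signatures of arity at least 3 are *compatible* if their annihilators are orthogonal, or if they have axes $a,b$ and $a',b'$ with $\langle a,a'\rangle=\langle b,b'\rangle=0$. The annihilators are orthogonal exactly when the pairing between the two planes is singular. If that pairing is nonsingular, compatibility forces the axes to be of the same kind, distinct or double.

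### The Boolean dichotomy

Write a symmetric Boolean signature as $[g_0,\dots,g_n]$, where $g_k$ is its value on inputs of weight $k$.

**Theorem A** ([CLX11]; see [CC17, Theorem 2.12]). *For a set $\mathcal G$ of nondegenerate symmetric Boolean signatures, $\mathrm{Holant}^*(\mathcal G)$ is computable in polynomial time in the following cases, and is #P-hard otherwise.*

1. *All arities are at most 2.*
2. *For some $(r,s)\ne(0,0)$, every member satisfies $rg_k+sg_{k+1}=rg_{k+2}$ for $0\le k\le n-2$, or is a multiple of $[2r,s,-2r]$.*
3. *Every member satisfies $g_k=-g_{k+2}$ for $0\le k\le n-2$, or is a multiple of $[1,0,1]$.*

### The dichotomy on domain size three

Let $X=\left(\begin{smallmatrix}0&1&0\\1&0&0\\0&0&1\end{smallmatrix}\right)$. A matrix is *monomial* if each row and column has at most one nonzero entry. A table is *diagonal* if it vanishes on all nonconstant inputs.

**Theorem 1** (Cai–Ihm). *Let $\mathcal F$ and $\mathcal B$ be sets of nondegenerate symmetric signatures on $V$, of arity at least 3 and of arity 2 respectively. Then $\mathrm{Holant}^*(\mathcal F\cup\mathcal B)$ is computable in polynomial time in the following cases, and is #P-hard otherwise.*

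- **(T1)** *$\mathcal F$ is empty.*
- **(T2)** *In some basis with Gram matrix $I$ or $X$, all members of $\mathcal F$ are diagonal and all members of $\mathcal B$ are monomial.*
- **(T3)** *There is an orthogonal decomposition $V=H\oplus\mathbb C\varepsilon$ with $\dim H=2$ such that each $G\in\mathcal F\cup\mathcal B$ is either **separated**, meaning $G(\varepsilon,H,V,\dots,V)=0$, or a **swap**, meaning that $G$ is binary and $G(H,H)=G(\varepsilon,\varepsilon)=0$. Moreover, the nondegenerate restrictions $G|_H$, written in an orthonormal basis, form a tractable set in Theorem A.*
- **(T4)** *There is $\beta\ne0$ with $\langle\beta,\beta\rangle=0$ such that $G(\beta,\beta^\perp,V,\dots,V)=0$ for all $G\in\mathcal F\cup\mathcal B$.*
- **(T5)** *All members of $\mathcal F$ are flat. For all $F,F'\in\mathcal F$ and every product $M$ of members of $\mathcal B$, including $M=I$, the signature $MF'$ is degenerate or compatible with $F$.*

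These are the five cases of [CI26, §4.6], in the same order. That paper uses an orthogonal matrix $T$ and a fixed matrix $Y$ with $Y^{\mathsf T}Y=X$. As $T$ varies, its arrays $TG$ and $Y^{-1}TG$ run over the tables of $G$ in all bases with Gram matrix $I$ and $X$ respectively. For symmetric signatures, its class $\mathcal E$ is the support condition in (T2). Its class $\mathcal C$ requires that one input equal to the second basis vector force all other inputs to equal the first. This is (T4), with $\beta$ the second basis vector.

## 3. Three tools

"Generic" means outside a proper Zariski-closed set. We often use irreducibility of affine space: if finitely many closed sets cover a nonempty open subset of $\mathbb C^m$, then one of them is all of $\mathbb C^m$.

**Lemma 2 (interpolation).** *Fix an invertible $d\times d$ matrix $R$ and $j\in\{0,-1\}$. A grid with $N$ occurrences of $R^j$ can be evaluated in polynomial time from the values of the grids with $R^k$ in their place, for $1\le k\le K=(N+1)^{d^2}$.*

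*Proof.* For any $d\times d$ matrix $P$, the entries of $P^{\otimes N}$ are monomials of degree $N$ in the entries of $P$. There are at most $K$ such monomials. So the powers of the invertible matrix $T=R^{\otimes N}$ span an algebra of dimension at most $K$, and therefore $T^j=\sum_{k=1}^Kc_kT^k$ for some $c_k$. We find the $c_k$ from a linear system with one equation per monomial. The value of the grid is linear in $T^j$. ∎

**Lemma 3 (slices).** *If $G$ is symmetric of arity $n\ge2$ on a space of dimension at most 3, then a generic slice of $G$ has rank $\rho(G)$.*

*Proof.* We may assume $G\neq0$. It suffices to show, by induction on $n\ge3$, that the generic (and maximal) value $r$ of $\rho(G_u)$ equals $\rho(G)$. Suppose $r<\rho(G)$, so that $r\in\{1,2\}$.

First let $n\ge4$ or $r=1$. Fix $u$ with $\rho(G_u)=r$. For generic $u'$, the form $G(u,u',\cdot,\dots,\cdot)$ also has an annihilator of codimension $r$. This follows by induction if $n\ge4$, and because the form is nonzero if $r=1$. That annihilator contains both $\operatorname{Ann}G_u$ and $\operatorname{Ann}G_{u'}$, so all three spaces coincide. Thus $\operatorname{Ann}G_u$ annihilates $G_{u'}$ for generic $u'$, and hence for all $u'$. So it annihilates $G$, contradicting $r<\rho(G)$.

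It remains to treat $n=3$, $r=2$, $\rho(G)=3$. Here $\det G_x=0$ for all $x$. Choose $u$ with $\operatorname{rank}G_u=2$ and $G(u,u,u)\ne0$, and let $v$ span $\ker G_u$. Then $u,v$ are independent and $G(\cdot,u,v)=0$. The derivative of $\det(G_u+sG_x)$ at $s=0$ is a nonzero multiple of $G(x,v,v)$, so $G(\cdot,v,v)=0$ as well. In a basis $v,u,w$ we therefore have
$$0=\det G_x=-G(x,v,w)^2\,G(x,u,u)\qquad\text{for all }x.$$
Hence $G(\cdot,v,w)=0$. So $v\in\operatorname{Ann}G$, a contradiction. ∎

The next lemma holds for any metric.

**Lemma 4 (Boolean test).** *Suppose $\mathrm{Holant}^*(\mathcal S)$ is not #P-hard. Let $f,g$ be symmetric gadgets of arity at least 3. Suppose $f$ is flat with plane $U$, and the form $g|_U$ is nondegenerate. Then $f$ has axes $a,b\in U$, and $g|_U$ has axes $a',b'\in U^*$, with $a'(a)=b'(b)=0$. In particular,*
$$g(a,b,U,\dots,U)=0.$$

*Proof.* Consider bipartite grids with $f$ and vectors of $U$ on the left, and with $g|_U$ and linear forms on $U$ on the right. These are Boolean grids. Since all left tensors lie over $U$, replacing $g|_U$ by $g$ and extending the linear forms to $V$ preserves the value. So evaluating these grids reduces to $\mathrm{Holant}^*(\mathcal S)$.

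By Lemma 3, $f$ has a slice of rank 2. Choose a basis of $U$ in which this slice is the identity matrix. This gives binary equality on the left. Likewise $g|_U$ has an invertible slice $R$, and chains give $R^k$ on the right for all $k\ge1$. Lemma 2 then gives binary equality on the right. With both equalities, any grid can be made bipartite by subdividing edges. Hence the ordinary Boolean Holant\* problem for the two tables is not #P-hard.

By Theorem A, the two tables satisfy a common recurrence. Solving it shows that they have the same axes $a,b\in\mathbb C^2$, as follows.

- In case 2 with $r=0$, the axes are $(1,0)$ and $(0,1)$.
- In case 2 with $r\neq0$, they are $(1,\lambda)$ and $(1,\lambda')$, where $\lambda,\lambda'$ are the possibly equal roots of $rz^2-sz-r$. Note that $\lambda\lambda'=-1$.
- In case 3, they are $(1,i)$ and $(1,-i)$.

In case 2 we have $a\cdot b=0$, and we take $(a',b')=(b,a)$. In case 3 we have $a\cdot a=b\cdot b=0$, and we take $(a',b')=(a,b)$. The last assertion follows by substituting $a,b$ into the expression of $g|_U$ in terms of its axes. ∎

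**Corollary 5.** *If $\mathrm{Holant}^*(\mathcal S)$ is not #P-hard, then any two flat gadgets $f,f'$ of arity at least 3 are compatible. Moreover, let $U,U'$ be their planes and let $M$ be a binary gadget. If the pairing $\langle x,Mx'\rangle$ on $U\times U'$ is nonsingular, then $f,f'$ have axes that can be ordered so that*
$$\langle a,Ma'\rangle=\langle b,Mb'\rangle=0.$$

*Proof.* If the pairing of $U$ with $U'$ is nonsingular, it identifies $U'$ with $U^*$ and $f'$ with $f'|_U$. Lemma 4 then gives compatibility. For the second statement, apply the first to $f$ and $Mf'$. ∎

## 4. The algebra

In Sections 4 and 5 we assume that $\mathrm{Holant}^*(\mathcal F\cup\mathcal B)$ is not #P-hard, and deduce one of (T1)–(T5).

If all members of $\mathcal F$ are flat, Corollary 5 gives (T5). So assume that some member has $\rho=3$. By Lemma 3, fixing all but three of its arguments suitably gives a cubic $F$ with a nonsingular slice $Q=F(e,\cdot,\cdot)$.

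**Change of metric.** Put $\mathcal S=\mathcal F\cup\mathcal B\cup\{D\}$. Adding $D$ costs nothing, since it is binary equality. By Lemma 2 we may place the matrix $Q^{-1}$ on every edge of a grid, which amounts to contracting with the metric $Q$. Thus $\mathrm{Holant}^*(\mathcal S)$ with metric $Q$ is not #P-hard either.

**In Sections 4 and 5, gadgets, $\langle\cdot,\cdot\rangle$ and $\perp$ refer to $Q$.** The members of $\mathcal S$ are unchanged as multilinear forms, and their slices are still gadgets.

Define a commutative product on $V$, and self-adjoint operators $L_x$, by
$$\langle xy,z\rangle=F(x,y,z),\qquad L_xy=xy.$$
Then $L_e=I$, so $e$ is a unit. Each $L_x$ is a gadget. If $L_w$ is invertible, then $L_w^{-1}$ is a gadget too. Indeed, it is a polynomial in $L_w$, and hence a product of operators $\lambda L_w+\lambda'I=L_{\lambda w+\lambda'e}$.

**Lemma 6.** *The product is associative.*

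*Proof.* We first show that the operators $L_x$ have a common eigenvector. Suppose they do not. Since the image of $L_y$ is $\{L_xy:x\in V\}$ and contains $y$, this means that
$$\operatorname{rank}L_y\ge2\qquad\text{for all }y\ne0.\tag{1}$$

*Step 1: there is a flat cubic gadget.* Choose $u\ne0$ with $\det L_u=0$, and $v\ne0$ with $uv=0$. By (1), $\operatorname{im}L_u=v^\perp$ and $\operatorname{im}L_v=u^\perp$.

The cubic $F$ is nondegenerate on some plane containing $u$. Otherwise, for all $x$,
$$F(u,u,x)^2=F(u,u,u)F(u,x,x),\qquad F(u,x,x)^2=F(u,u,x)F(x,x,x).$$
If $F(u,u,u)\ne0$, the first identity gives $\operatorname{rank}L_u=1$. If $F(u,u,u)=0$, the two identities give $L_u=0$. Both conclusions contradict (1).

For invertible $L_w$, the gadget $N=L_w^{-1}L_u$ has kernel $\mathbb Cv$ and image $(wv)^\perp$. As $w$ runs over $V$, the vector $wv$ runs over $u^\perp$. So for generic $w$ the image of $N$ is a generic plane containing $u$, and $F$ is nondegenerate on it. Then $f(x,y,z)=F(Nx,Ny,Nz)$ is a flat cubic gadget with plane $v^\perp$. Fix this $f$, and let $a,b$ be its axes.

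*Step 2: test $f$ against itself.* Let $L_w,L_z$ be any invertible operators of the family, and put $M=L_w^{-1}L_z^{-1}$. The pairing $\langle x,Mx'\rangle$ on $v^\perp\times v^\perp$ is singular exactly when $\langle v,M^{-1}v\rangle=0$. So Corollary 5 gives
$$\langle L_wv,L_zv\rangle\cdot\langle L_w^{-1}a,L_z^{-1}a\rangle\cdot\langle L_w^{-1}a,L_z^{-1}b\rangle=0 .$$
The three factors are rational functions of $(w,z)$, so one of them vanishes identically. Thus there are nonzero $x,y$ and a sign $s=\pm1$ such that
$$\operatorname{span}_w\{L_w^sx\}\ \perp\ \operatorname{span}_z\{L_z^sy\}.$$
These spaces contain $x$ and $y$ respectively, and their dimensions sum to at most 3. So one of them is a line. Hence $x$ or $y$ is an eigenvector of every invertible $L_w$, and by density of every $L_w$. This contradicts our assumption.

*Step 3: associativity.* Let $v$ now be a common eigenvector. Then $\operatorname{rank}L_v=1$, so $v$ and $e$ are independent. Each commutator $L_xL_y-L_yL_x$ is skew-adjoint and kills both $v$ and $e$. Its rank is even and at most 1, so it is zero. Therefore $x(zy)=x(yz)=y(xz)=(xz)y$. ∎

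Write $A$ for this algebra and put $\tau(x)=\langle x,e\rangle$. Then $\langle x,y\rangle=\tau(xy)$. For every $w\in A$ we have the cubic gadget
$$F^w(x,y,z)=F(L_wx,y,z)=\tau(wxyz).$$

The algebra $A$ is a product of local algebras. It is not $\mathbb C[s,t]/(s,t)^2$, since a metric cannot vanish identically on a plane. So it is one of the following three, where we also name two elements.

| $A$ | $\beta$ | $\mu$ |
|---|---|---|
| $\mathbb C^3$ | – | – |
| $\mathbb C[t]/(t^2)\times\mathbb C$ | $(t,0)$ | $(t,1)$ |
| $\mathbb C[t]/(t^3)$ | $t^2$ | $t$ |

In the last two cases put $\mathfrak m=\mu A$. The following facts hold by inspection.

- $\mathfrak m$ is a maximal ideal containing $\beta$. Since $\beta\mathfrak m=0$, we have $\mathfrak m=\beta^\perp$.
- $\{x:x^2=0\}=\{x:\mu x=0\}=\beta A=\mathbb C\beta$. In particular, $L_\beta$ is a nonzero multiple of $\beta\otimes\beta$.
- In all three algebras, every maximal ideal other than $\mathfrak m$ is a direct factor.

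**Lemma 7.** *Every flat cubic gadget has one of the following types.*

1. *$A=H\times\mathbb C\varepsilon$ as algebras, with $\varepsilon$ idempotent, and the axes are $\varepsilon$ and an invertible element of $H$.*
2. *$A=\mathbb C^3$, and the axes are two of the coordinate vectors $e_1,e_2,e_3$.*
3. *$A\ne\mathbb C^3$, and either the plane is $\mathfrak m$ or $\beta$ is a double axis.*

*Proof.* Let $U$ be the plane and $a,b$ the axes. We may assume that $U$ is not $\mathfrak m$.

We claim that $ab=0$. The non-invertible elements of $A$ form a finite union of planes, namely the maximal ideals. So either $U$ contains an invertible element, or $U$ is a direct factor. In both cases $U$ lies in a direct factor $A'$, possibly $A$ itself, and contains an element $y$ that is invertible in $A'$.

Extend $y$ to a basis $y,x$ of $U$. Then $y^3$ and $y^2x$ are independent, so some $w$ has $\tau(wy^3)=0$ and $\tau(wy^2x)=1$. For this $w$ the table of $F^w|_U$ is $[0,1,*,*]$, which is nondegenerate. Hence $F^w|_U$ is nondegenerate for generic $w$. Lemma 4 gives $\tau(waby)=0$ for generic $w$, and so for all $w$. Thus $aby=0$. Since $ab\in A'$, the claim follows.

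If the axis is double, then $a^2=0$ and we have type 3. So let $a,b$ be independent.

If $A=\mathbb C^3$, then $a,b$ have disjoint supports, which gives type 1 or 2. Otherwise, since $U\ne\mathfrak m$, we may assume $b\notin\mathfrak m$. In $\mathbb C[t]/(t^3)$ this makes $b$ invertible, contradicting $ab=0$. In $\mathbb C[t]/(t^2)\times\mathbb C$ it makes the first component of $b$ invertible. Then $a$ is a multiple of $(0,1)$, and the second component of $b$ is zero. This is type 1. ∎

## 5. Reading off the criterion

In this section $M$ denotes an arbitrary symmetric binary gadget of rank at least 2. By Lemma 3, a generic slice of any $G\in\mathcal S$ is such a gadget.

### Case 1: some flat cubic gadget has type 1

We prove (T3). Applying invertible operators $L_w$ to this gadget gives flat cubic gadgets with axes $\varepsilon,p$, for every invertible $p\in H$. By Corollary 5, for all invertible $p,p'\in H$ the matrix
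$$\begin{pmatrix}M(\varepsilon,\varepsilon)&M(\varepsilon,p')\\ M(p,\varepsilon)&M(p,p')\end{pmatrix}$$
is diagonal, antidiagonal or singular. By irreducibility, one of these alternatives holds for all $p,p'\in H$.

In the first alternative $M$ is separated, and in the second it is a swap. In the third,
$$M(\varepsilon,\varepsilon)M(p,p')=M(\varepsilon,p)M(\varepsilon,p').$$
If $M(\varepsilon,\varepsilon)$ were nonzero, $M$ would have rank 1. So it is zero, and taking $p=p'$ shows that $M$ is separated.

Let $G\in\mathcal S$. By irreducibility again, either all slices of $G$ are separated or all are swaps. If they are all separated, so is $G$. If they are all swaps, then $G$ is binary. Otherwise $G$ would vanish, because among three arguments from $H\cup\{\varepsilon\}$, two lie in $H$ or two equal $\varepsilon$.

A swap has rank at most 2, so $D$ is separated. That is, $H$ and $\varepsilon$ are orthogonal for $D$.

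Finally, return to the metric $D$. Take a connected Boolean grid built from unaries and nondegenerate restrictions $G|_H$. These $G$ are separated, since swaps restrict to zero. Replace each $G|_H$ by $G$, and extend the unaries to $V$. The value changes only by the easily computed term in which every edge carries the direction $\varepsilon$. So the Boolean problem reduces to $\mathrm{Holant}^*(\mathcal F\cup\mathcal B)$, and it must be a tractable case of Theorem A. This proves (T3).

### Case 2: type 1 does not occur, and $A=\mathbb C^3$

We prove (T2). For $i\ne j$, the gadget $F^{e_i+e_j}$ is flat with axes $e_i,e_j$. If $Me_i,Me_j$ are independent, then they are the axes of the flat gadget $MF^{e_i+e_j}$. By Lemma 7 they are multiples of coordinate vectors.

Since $\operatorname{rank}M\ge2$, each nonzero $Me_i$ is independent of some $Me_j$. So every $Me_i$ is a multiple of a coordinate vector. The $e_i$ are orthogonal and $M$ is symmetric, so the table of $M$ in this basis is monomial.

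This applies to all members of $\mathcal B$, and to $D$. After permuting and rescaling the basis, the nonsingular symmetric monomial matrix of $D$ becomes $I$ or $X$.

Suppose some $G\in\mathcal F$ has $G(e_i,e_j,e_k,\dots)\ne0$ with $i\ne j$. Then a generic slice of $G$ has nonzero entries at both $(i,k)$ and $(j,k)$, which is impossible. So all members of $\mathcal F$ are diagonal. This proves (T2).

### Case 3: type 1 does not occur, and $A\ne\mathbb C^3$

We prove (T4). We claim that $M\beta\in\mathbb C\beta$. Suppose not. By Lemma 7, any flat cubic gadget having $M\beta$ as an axis then has plane $\mathfrak m$. We construct such a gadget.

*Suppose $M$ is injective on $\mathfrak m$.* The gadget $F^\mu$ has annihilator $\mathbb C\beta$, so it is flat with plane $\mathfrak m$. Its slices $L_{\mu x}$ include $L_\beta$, so $\beta$ is one of its axes. Thus $MF^\mu$ has $M\beta$ as an axis and has plane $M\mathfrak m$. Hence $M\mathfrak m=\mathfrak m$.

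*Suppose $M$ is not injective on $\mathfrak m$.* Then $M\mathfrak m=\mathbb C\,M\beta$. Choose $\delta$ with $L_\beta=\langle\beta,\delta\rangle\,\beta\otimes\beta$. Since $\langle\beta,\beta\rangle=0$, the cubic $F-\operatorname{Sym}(\beta,\beta,\delta)$ is annihilated by $\beta$, so it lies in $\mathfrak m^{\otimes3}$. Therefore, for some scalar $\lambda$,
$$MF=\operatorname{Sym}(M\beta,\ M\beta,\ M\delta+\lambda M\beta).$$
Since $\delta\notin\mathfrak m$ and $\operatorname{rank}M\ge2$, the vectors $M\beta,M\delta$ form a basis of $MV$. So $MF$ is flat with axis $M\beta$ and plane $MV$. Hence $MV=\mathfrak m$.

In both cases $M\mathfrak m\subseteq\mathfrak m$. Since $M$ is self-adjoint, it preserves $\mathfrak m^\perp=\mathbb C\beta$. This contradiction proves the claim.

The claim says that $M(\beta,\mathfrak m)=0$. This holds for a generic slice of each $G\in\mathcal S$, and hence for every slice. Thus
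$$G(\beta,\mathfrak m,V,\dots,V)=0\qquad\text{for all }G\in\mathcal S.$$
For $G=D$, this says that $\mathfrak m$ is also the orthogonal complement of $\beta$ for $D$. Since $\beta\in\mathfrak m$, we have $D(\beta,\beta)=0$. This proves (T4), and completes the hardness half of Theorem 1.

## 6. The algorithms

The metric is again $D$, and we may assume that the grid is connected. We use two procedures. Both apply to grids with a table at each vertex, a matrix on each edge, and half-edge labels in $\{1,2,3\}$. The conditions below concern labellings of nonzero weight.

**Propagation.** Suppose that at each vertex and each edge, any one label determines the others. Then at most three labellings contribute, and we can list them.

**Counting.** Suppose that:

- at each vertex, a label 2 forces all other labels there to be 1;
- on each edge, a label 1 forces the other label to be 2.

Repeatedly absorb vertices of degree 1 into their neighbours. This preserves both conditions. If a scalar or a cycle remains, evaluate it directly, using matrix multiplication for a cycle.

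Otherwise all degrees are at least 2 and some degree is at least 3. Each vertex has at least as many 1s as 2s, and each edge has at most as many. So equality holds at every vertex and edge. Every vertex and edge therefore carries either only 3s or exactly the two labels $1,2$. A vertex of degree at least 3 carries only 3s, and this spreads through the grid. So only the all-3 labelling can contribute.

We now treat the five cases.

**(T1).** The grid is a path or a cycle, and we multiply matrices.

**(T2).** Use propagation in the given basis. The edges carry $I$ or $X^{-1}=X$.

**(T3).** Split the contraction on each edge into its $H$ part and its $\varepsilon$ part. At each vertex, the choice on one edge determines the choices on the others. So at most two global choices contribute. For each of them, fixing the $\varepsilon$ edges leaves scalars and a Boolean grid of restrictions $G|_H$ and unaries, because a swap becomes a unary. Degenerate restrictions split into unaries, and Theorem A evaluates the rest.

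**(T4).** Choose a basis with Gram matrix $X$ whose second vector is $\beta$. The second and third vectors span $\beta^\perp$, so counting applies.

**(T5).** If no vertex carries a member of $\mathcal F$, use (T1). Otherwise multiply out the chains of binary signatures. A chain that ends in a unary becomes a unary. Every other chain joins some $F,F'\in\mathcal F$ through a product $M$, and matters only through the pairing $\langle x,Mx'\rangle$ on their planes. If this pairing is singular, it is a product of two linear forms, and we cut the chain into two unaries.

For each remaining chain, $MF'$ is flat and compatible with $F$. So $F$ and $F'$ have axes of the same kind, with $\langle a,Ma'\rangle=\langle b,Mb'\rangle=0$ in some order. Expand each such tensor in the basis $(a,b)$ or $(a,c)$ of its plane, labelled $1,2$. Then absorb all unaries. Isolated vertices become scalars.

In a component with distinct axes, the tables are diagonal and the edge matrices are monomial, so propagation applies. In a component with double axes, each vertex carries at most one 2 and no edge carries $(1,1)$, so counting applies.

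This completes the proof of Theorem 1. ∎

## 7. Deciding the criterion

For finite sets, (T2)–(T4) are existential polynomial conditions on a basis and a few scalars, so they are decidable. Condition (T5) refers to a possibly infinite monoid. Cai and Ihm decide it by computing a Zariski closure, and ask whether polynomial time is possible.

**Proposition 8.** *For finite $\mathcal F,\mathcal B$ with entries in a given number field, (T5) is decidable in polynomial time.*

*Proof.* Flatness is a rank condition. A flat signature can have axes only if its slices span a two-dimensional space. The rank-one elements of that space are found from one quadratic equation, and we test these candidates directly.

For $F,F'\in\mathcal F$, let $N=(n_{ij})$ be the matrix of $\langle x,Mx'\rangle$ on their planes. Use the bases $(a,b)$ or $(a,c)$ when axes exist. The condition in (T5) is:

- $n_{11}n_{12}\det N=n_{21}n_{22}\det N=0$, if both have distinct axes;
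- $n_{11}\det N=0$, if both have a double axis;
- $\det N=0$, otherwise.

Each equation is homogeneous of some degree $d\le4$ in $M$, so it is linear in $M^{\otimes d}$. The span of all $M^{\otimes d}$ has dimension at most $\binom{12}{4}=495$.

For each $d$, start with the list $\{I\}$. Multiply listed matrices by members of $\mathcal B$, and add a product whenever its $d$-th tensor power is independent of those already listed. The process stops with at most 495 products, each of length less than 495. The span of their tensor powers contains $I^{\otimes d}$ and is closed under multiplication by $B^{\otimes d}$ for all $B\in\mathcal B$. So it contains $M^{\otimes d}$ for every product $M$, and it suffices to test the equations on the list. Each test involves at most two square roots. ∎

## References

- **[BDHR17]** A. Boralevi, J. Draisma, E. Horobeţ and E. Robeva. Orthogonal and unitary tensor decomposition from an algebraic perspective. *Israel J. Math.* 222 (2017).
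- **[CC17]** J.-Y. Cai and X. Chen. *Complexity Dichotomies for Counting Problems, Volume 1: Boolean Domain.* Cambridge University Press, 2017.
- **[CI25]** J.-Y. Cai and J. S. Ihm. Holant\* dichotomy on domain size 3: a geometric perspective. ICALP 2025. arXiv:2504.14074.
- **[CI26]** J.-Y. Cai and J. S. Ihm. Group action and spin representation lead to a Holant\* complexity dichotomy on domain size 3. arXiv:2610.04750.
- **[CLX11]** J.-Y. Cai, P. Lu and M. Xia. Computational complexity of Holant problems. *SIAM J. Comput.* 40 (2011).
- **[CLX13]** J.-Y. Cai, P. Lu and M. Xia. Dichotomy for Holant\* problems with a function on domain size 3. SODA 2013. arXiv:1207.2354.
- **[Li26]** Z. Li. A dichotomy for real symmetric ternary Holant\* on domain four. arXiv:2611.38707.
- **[St26]** A. Sterling. Generalized Fibonacci gates are Frobenius algebras: a proof of Liu's conjecture. arXiv:2610.19230.
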